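# Distance-hereditary vertex deletion by linear equations: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eiben, Ganian and Kwon proved that one can decide in time $O(37^k n^7(n+m))$ whether deleting at most $k$ vertices makes a graph distance-hereditary. We give a short elementary proof, with running time $O(21^k n^6)$. Once obstructions on at most six vertices are gone, an induced subgraph is distance-hereditary exactly when a system of linear equations, one per edge, is solvable. Iterative compression and one minimum-cut exchange argument then finish the proof.

## 1. Introduction

Graphs are finite and simple, and the input graph has $n$ vertices and $m$ edges. A graph is *distance-hereditary* (DH) if distances in each connected induced subgraph equal those in the whole graph. Given $G$ and $k$, *Distance-Hereditary Vertex Deletion* (DHVD) asks for a set $X$ of at most $k$ vertices such that $G-X$ is DH.

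### Previous results

Kanté, Kim, Kwon and Paul [10] observed that DHVD is fixed-parameter tractable. Eiben, Ganian and Kwon [7] gave the first single-exponential algorithm, with running time $O(37^k n^7(n+m))$. Their proof uses two branching rules, five reduction rules, and a long case analysis of canonical split decompositions to show that some rule always applies. Their bound is still the one quoted in November 2026 [14], and I know of no other proof of a single-exponential bound. Kim and Kwon [11] gave a polynomial kernel.

### What is new

We give a new and much shorter proof of the following statement, which implies the main theorem of [7].

**Theorem 1.** *DHVD can be solved deterministically in time $O(21^k n^6)$.*

Call a graph *clean* if all its induced subgraphs on at most six vertices are DH. The main new ingredient is the following.

**Theorem 2.** *Let $G$ be clean. In time $O(n^4)$ one can compute a labelling $\lambda\colon E(G)\to\Gamma$, where $\Gamma=\mathbb F_2^D$ and $D\le n^2$, with the following property. For every $W\subseteq V(G)$, the graph $G[W]$ is DH if and only if there is a map $p\colon W\to\Gamma$ with*
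$$p(u)+p(v)=\lambda(uv)\qquad\text{for every edge } uv \text{ of } G[W].$$

We call such a map $p$ a *potential* on $W$.

The proof of Theorem 1 has three short lemmas. It uses no split decompositions, no reduction rules and no result from [7]. The drop from 37 to 21 is incidental: it comes from counting two kinds of branches separately. As a separate consequence, Section 5 combines Theorem 2 with a known algorithm to obtain time $O(6^k n^6)$.

### Tools

We write $N(v)$ and $N[v]$ for open and closed neighbourhoods. A *hole* is an induced cycle of length at least five. Besides the augmenting-path algorithm for minimum vertex cuts, Theorems 1 and 2 rely only on two classical facts of Bandelt and Mulder [3].

* **(F1)** A graph is DH if and only if it has no hole and no induced house, gem or domino.
* **(F2)** Every connected DH graph with at least two vertices has distinct vertices $u,v$ such that either $N(v)=\{u\}$ ($v$ is *pendant*) or $N(u)\setminus\{v\}=N(v)\setminus\{u\}$ ($u,v$ are *twins*).

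All we need to know about the house, gem and domino is that they have at most six vertices. Thus an induced subgraph of a clean graph is DH if and only if it has no hole. Also, induced subgraphs of DH graphs are DH.

### Credit for ideas

Iterative compression is due to Reed, Smith and Vetta [13]. Measuring progress by the budget and by the number of components of the undeletable set comes from work on Feedback Vertex Set [4]. Both ideas are used in [7]. Shifting labels by a potential is standard for Group Feedback Vertex Set [5, 8], and replacing part of a solution by a better cut is standard for separation problems [12].

Statement (∗) below is a local form of the distance-layer conditions in [3]; a related property appears in [11]. In a similar spirit to Theorem 2, deletion to 3-leaf powers [6] and to Ptolemaic graphs [2] has been reduced to variants of Feedback Vertex Set, and chordal graphs have a cycle-space characterization [1].

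## 2. The linear equations

Let $G$ be clean. For vertices $r$ and $y\notin N[r]$, the *trace* of $y$ at $r$ is
$$t_r(y)=N(y)\cap N(r).$$
For each vertex $r$ and each nonempty set $A$ that occurs as a trace at $r$, define the edge set
$$F(r,A)=\{\,ay : y\notin N[r],\ t_r(y)=A,\ a\in A\,\}.$$
Every edge of $F(r,A)$ has exactly one end in $N[r]$.

There are $D\le n^2$ such pairs $(r,A)$, and we use them as the coordinates of $\Gamma=\mathbb F_2^D$. Coordinate $(r,A)$ of $\lambda(e)$ is $1$ if and only if $e\in F(r,A)$. This labelling can be computed directly in time $O(n^4)$. For a cycle $C$, let $\lambda(C)$ be the sum of the labels of its edges.

**Lemma 3.** *If $C$ is a cycle of length at most four, then $\lambda(C)=0$. If $C$ is a hole, then $\lambda(C)\ne0$.*

*Proof.* We first show:

> (∗) Let $Q$ be a path in $G-N[r]$ with at most three vertices. If its ends $y,z$ have nonempty traces at $r$, then $t_r(y)=t_r(z)$.

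Let $a\in t_r(y)$ and $b\in t_r(z)$. The graph induced by $V(Q)\cup\{r,a,b\}$ has at most six vertices, so it is DH. In it, $r$ and $z$ are at distance two. Its subgraph induced by $V(Q)\cup\{r,a\}$ is connected, so $r$ and $z$ have a common neighbour there too. The only neighbour of $r$ there is $a$, so $a\in t_r(z)$. Hence $t_r(y)\subseteq t_r(z)$, and (∗) follows by symmetry.

Now let $C$ have length at most four, and fix a coordinate $(r,A)$. If $C$ avoids $N[r]$, it has no edge in $F(r,A)$. Otherwise each component of $C-N[r]$ is a path with at most three vertices. Exactly two edges of $C$ leave such a path, and they join its ends to $N(r)$. By (∗), both or neither of these edges lie in $F(r,A)$. No other edge of $C$ has exactly one end in $N[r]$. So $C$ has an even number of edges in $F(r,A)$, and $\lambda(C)=0$.

Finally, let $C$ be a hole, and let $y',a',r,a,y$ be five consecutive vertices of it. The only edges of $C$ with exactly one end in $N[r]$ are $ay$ and $a'y'$. Since $a\in t_r(y)\setminus t_r(y')$, the first lies in $F(r,t_r(y))$ and the second does not. Hence $\lambda(C)\neq0$. ∎

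*Proof of Theorem 2.* If $W$ has a potential, then $\lambda(C)=0$ for every cycle $C$ of $G[W]$. By Lemma 3, $G[W]$ has no hole, so it is DH.

Conversely, let $G[W]$ be DH. Its induced cycles have length at most four, so they have sum zero by Lemma 3. Splitting along a chord and inducting on the length shows that all its cycles have sum zero. Choose a rooted spanning tree in each component, set $p=0$ at the roots, and extend $p$ so that the equation of each tree edge holds. The equation of every other edge then holds because its fundamental cycle has sum zero. ∎

The spanning-tree construction finds a potential on $W$, or shows that none exists, in time $O(n^4)$.

## 3. Separating colours in a DH graph

Iterative compression will lead to the following problem. There are $d$ unknowns $\xi_1,\dots,\xi_d$ ranging over $\Gamma$. A *colour* is a formal expression $\xi_i+\gamma$ with $\gamma\in\Gamma$. Assigning values to the unknowns gives each colour a *value*. Distinct colours may receive the same value.

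> **Colour Separation.** The input consists of a DH graph $H$, integers $k,d\ge 0$, and a possibly empty set $L(v)$ of colours for each vertex $v$. A *solution* consists of a set $X\subseteq V(H)$ with $|X|\le k$, values for the unknowns, and a map $f\colon V(H)\setminus X\to\Gamma$ such that
>
> (i) $f(u)=f(v)$ for every edge $uv$ of $H-X$;
>
> (ii) for every $v\notin X$, each colour in $L(v)$ has value $f(v)$.

For running times, we assume that $|V(H)|$, $k$, $d$ and all $|L(v)|$ are at most $n$, and that $D\le n^2$.

For a vertex set $U$, put $L(U)=\bigcup_{v\in U}L(v)$. Let $\partial U$ be the set of vertices in $U$ with a neighbour outside $U$, and let $N(U)$ be the set of vertices outside $U$ with a neighbour in $U$. Call $U$ a *side* if every vertex of $\partial U$ is adjacent to every vertex of $N(U)$. Every singleton is a side.

**Lemma 4.** *Let $K$ be a connected DH graph in which each vertex has at most one colour and at least two colours occur. In time $O(n^4)$ one can find*

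* *disjoint sides $U_1,U_2$ with $L(U_1)=\{c_1\}$, $L(U_2)=\{c_2\}$ and $c_1\ne c_2$, and*
* *a path $P$ with at most three vertices that meets both $U_1$ and $U_2$.*

*Proof.* We use induction on $|V(K)|$, which is at least two. Take $u,v$ as in (F2). Since $K$ is connected, they are adjacent or have a common neighbour. So if $|L(u)\cup L(v)|=2$, we take $U_1=\{u\}$, $U_2=\{v\}$ and a shortest $u$–$v$ path.

Otherwise, delete $v$ and replace $L(u)$ by $L(u)\cup L(v)$. The graph $K-v$ is connected and DH, each vertex has at most one colour, and the same colours occur. Induction gives $U_1,U_2,P$ in $K-v$.

Restore $v$ and the original colours. If $u$ lies in some $U_i$, add $v$ to that set. Then $L(U_1)$ and $L(U_2)$ are as before. Consider the cut between either set $U_i$ and its complement. It does not separate $u$ from $v$. If $v$ is pendant, it has no neighbour across the cut. If $v$ is a twin of $u$, it has the same neighbours across the cut as $u$. In both cases $U_i$ is still a side.

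There are at most $n$ rounds, each taking time $O(n^3)$ by brute force. ∎

Suppose Lemma 4 has been applied to a component $K$ of $H$. Then $U_1,U_2$ are also sides of $H$. Let $T_i$ be the set of vertices of $U_i$ that have a colour. Let $Z_i\subseteq U_i$ be a smallest set meeting every $T_i$–$\partial U_i$ path in $H[U_i]$. One-vertex paths count, and $Z_i$ may contain vertices of $T_i$ or $\partial U_i$.

Such a path exists, since $K$ is connected, $T_i\neq\emptyset$ and $U_i\ne V(K)$. Hence $Z_i\neq\emptyset$.

**Lemma 5.** *If the instance has a solution, then it has one in which*

* *(a) $c_1$ and $c_2$ have the same value, or*
* *(b) $X$ contains a vertex of $P$, or*
* *(c) $X\supseteq Z_1$ or $X\supseteq Z_2$.*

*Proof.* Take a solution satisfying neither (a) nor (b). By (i), $f$ has a constant value $\alpha$ on $P$. For some $i\in\{1,2\}$, the value $\beta$ of $c_i$ differs from $\alpha$. Write $U,T,Z$ for $U_i,T_i,Z_i$.

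The path $P$ has an edge $ab$ with $a\in U$ and $b\notin U$. Since $U$ is a side, all of $\partial U$ is adjacent to $b$ and all of $N(U)$ is adjacent to $a$. Therefore
$$f=\alpha\ \text{ on }(\partial U\cup N(U))\setminus X,\qquad f=\beta\ \text{ on } T\setminus X .$$
As $\alpha\neq\beta$, the set $X\cap U$ meets every $T$–$\partial U$ path in $H[U]$. Hence $|X\cap U|\ge|Z|$, and $X'=(X\setminus U)\cup Z$ has size at most $k$.

Keep the values of the unknowns, and put $f'=f$ outside $U$. Put $f'=\beta$ on the components of $H[U\setminus Z]$ that meet $T$, and $f'=\alpha$ on its other components. Then (ii) holds, because $c_i$ is the only colour in $U$. Condition (i) holds for edges with both ends in $U$ or both ends outside $U$.

Any remaining edge of $H-X'$ has one end in $\partial U\setminus Z$, where $f'=\alpha$ by the definition of $Z$. Its other end is in $N(U)\setminus X$, where $f'=f=\alpha$. So $X'$ and $f'$ give a solution satisfying (c). ∎

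**Proposition 6.** *In time $O(10^k2^d n^5)$ one can decide Colour Separation and, if a solution exists, find its set $X$.*

*Proof.* We use two kinds of branches.

* **Delete $Y$**, for a nonempty vertex set $Y$. Discard the branch if $|Y|>k$. Otherwise recurse on $H-Y$ with budget $k-|Y|$, and add $Y$ to any set returned. This branch succeeds exactly when some solution has $X\supseteq Y$.
* **Equate $c,c'$**, for distinct colours $c=\xi_i+\gamma$ and $c'=\xi_j+\gamma'$. If $i=j$, their values always differ, so discard the branch. Otherwise substitute $\xi_i+\gamma+\gamma'$ for $\xi_j$ in all colours, and recurse with $d-1$ unknowns. This branch succeeds exactly when some solution gives $c$ and $c'$ the same value.

The algorithm performs the first step below that applies. In steps 2 and 3 it accepts if and only if some branch succeeds.

1. If each component of $H$ contains at most one colour, return $X=\emptyset$.
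2. If some vertex $v$ has distinct colours $c,c'$, branch into *Equate $c,c'$* and *Delete $\{v\}$*.
3. Apply Lemma 4 to a component containing at least two colours. Branch into *Equate $c_1,c_2$*, *Delete $Z_1$*, *Delete $Z_2$*, and *Delete $\{v\}$* for each vertex $v$ of $P$.

Step 1 is correct because, for any values of the unknowns, a suitable constant $f$ on each component satisfies (i) and (ii). Step 2 is correct by (ii), and step 3 by Lemma 5.

Each call has at most five branches that decrease $k$ and at most one that decreases $d$. Since
$$5\cdot10^{k-1}2^d+10^k2^{d-1}=10^k2^d,$$
induction shows that the recursion tree has at most $10^k2^d$ leaves. Its depth is at most $k+d\le2n$.

Each call takes time $O(n^4)$. Store the sets $L(v)$ as lists with repetitions allowed. They have at most $n^2$ entries in total, each of $O(n^2)$ bits, and a substitution or a test in step 1 or 2 needs one pass over them. Lemma 4 takes time $O(n^4)$. Each $Z_i$ is a minimum vertex cut, found by augmenting paths in time $O(n^3)$. ∎

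## 4. Proof of Theorem 1

We may assume $k<n$. Call $S$ a *deletion set* of $G$ if $G-S$ is DH.

**Compression.** Let $G$ be clean, with labelling $\lambda$ from Theorem 2, and let $S$ be a deletion set of size $k+1$. We show how to find a deletion set of size at most $k$, if there is one.

Put $H=G-S$. Try every possibility for the set $R\subseteq S$ of vertices that are kept. We need only consider nonempty $R$ for which $G[R]$ is DH. By Theorem 2, the remaining task is to find $X\subseteq V(H)$ with $|X|\le|R|-1$ such that
$$W=R\cup(V(H)\setminus X)$$
has a potential.

Compute a potential on $R$ and a potential on $V(H)$, and let $p$ be the union of these two maps. Let $R_1,\dots,R_d$ be the components of $G[R]$, so $d\le|R|$. Every map $W\to\Gamma$ can be written as $p+f$. It is a potential on $W$ if and only if all of the following hold:

* $f(u)=f(v)$ for every edge $uv$ of $H-X$;
* $f$ is constant on each $R_i$, say with value $\xi_i$;
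* for every edge $sv$ with $s\in R_i$ and $v\in V(H)\setminus X$,
$$f(v)=\xi_i+\bigl(\lambda(sv)+p(s)+p(v)\bigr).$$

For each edge $sv$ between $R$ and $V(H)$, give $v$ the colour on the right-hand side of the last equation. The task is now exactly Colour Separation on $H$, with budget $|R|-1$ and at most $|R|$ unknowns. By Proposition 6, the total time over all $R$ is
$$\sum_{j=1}^{k+1}\binom{k+1}{j}\,O(10^{j-1}2^{j}n^5)=O(21^kn^5).$$

**Clean graphs.** Let $G$ be clean, with vertices $v_1,\dots,v_n$. Each graph $G_i=G[\{v_1,\dots,v_i\}]$ is clean. Start with the empty deletion set of $G_0$.

Given a deletion set of $G_{i-1}$ of size at most $k$, add $v_i$ to obtain a deletion set of $G_i$. If its size is $k+1$, compress it. If compression fails, then $G_i$, and hence $G$, has no deletion set of size at most $k$. This solves DHVD on clean graphs in time $O(21^kn^6)$.

**General graphs.** In time $O(n^6)$, look for a set of at most six vertices that induces a non-DH graph. If there is none, the graph is clean and we use the algorithm above. If there is one, every deletion set meets it. In that case we reject if $k=0$, and otherwise branch on which of its vertices to delete, decreasing $k$ by one.

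This search tree has at most $6^j$ nodes at depth $j$, each with budget $k-j$. The total time is therefore
$$\sum_{j=0}^{k}6^j\cdot O(21^{k-j}n^6)=O(21^kn^6).\qquad∎$$

## 5. A faster algorithm from a known result

This section is not needed for Theorem 1.

In *Group Feedback Vertex Set*, the oriented edges of a graph carry labels from a group, and reversing an edge inverts its label. The task is to delete at most $k$ vertices so that the labels around every remaining cycle multiply to the identity. Iwata, Yamaguchi and Yoshida [9], building on work of Iwata, Wahlström and Yoshida, solve this problem deterministically in time $O(4^kkmT)$ for $k\ge1$. Here $T$ bounds the time for a group operation or comparison.

**Corollary 7.** *DHVD can be solved deterministically in time $O(6^kn^6)$.*

*Proof.* A set $W$ has a potential exactly when every cycle of $G[W]$ has label sum zero. So by Theorem 2, DHVD on a clean graph is an instance of Group Feedback Vertex Set over $\Gamma$, with the same graph, the same $k$, and $T=O(n^2)$. It can thus be solved in time $O(4^kn^5)$. The final branching of Section 4 now takes total time
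$$\sum_{j=0}^k6^j\cdot O(n^6+4^{k-j}n^5)=O(6^kn^6).\qquad∎$$

## References

1. T. Abrishami, P. Knappe, J. Kobler. Locally chordal graphs. arXiv:2501.17320.
2. J. Ahn, E. J. Kim, E. Lee. Towards constant-factor approximation for chordal/distance-hereditary vertex deletion. *Algorithmica* 84 (2022), 2106–2133.
3. H.-J. Bandelt, H. M. Mulder. Distance-hereditary graphs. *J. Combin. Theory Ser. B* 41 (1986), 182–208.
4. J. Chen, F. V. Fomin, Y. Liu, S. Lu, Y. Villanger. Improved algorithms for feedback vertex set problems. *J. Comput. Syst. Sci.* 74 (2008), 1188–1198.
5. M. Cygan, M. Pilipczuk, M. Pilipczuk. On group feedback vertex set parameterized by the size of the cutset. *Algorithmica* 74 (2016), 630–642.
6. M. Dom, J. Guo, F. Hüffner, R. Niedermeier. Error compensation in leaf power problems. *Algorithmica* 44 (2006), 363–381.
7. E. Eiben, R. Ganian, O. Kwon. A single-exponential fixed-parameter algorithm for distance-hereditary vertex deletion. *J. Comput. Syst. Sci.* 97 (2018), 121–146. arXiv:1604.06056.
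8. S. Guillemot. FPT algorithms for path-transversal and cycle-transversal problems. *Discrete Optim.* 8 (2011), 61–71.
9. Y. Iwata, Y. Yamaguchi, Y. Yoshida. 0/1/all CSPs, half-integral $A$-path packing, and linear-time FPT algorithms. FOCS 2018. arXiv:1704.02700.
10. M. M. Kanté, E. J. Kim, O. Kwon, C. Paul. An FPT algorithm and a polynomial kernel for linear rankwidth-1 vertex deletion. IPEC 2015.
11. E. J. Kim, O. Kwon. A polynomial kernel for distance-hereditary vertex deletion. WADS 2017. arXiv:1610.07229.
12. D. Marx. Parameterized graph separation problems. *Theoret. Comput. Sci.* 351 (2006), 394–406.
13. B. Reed, K. Smith, A. Vetta. Finding odd cycle transversals. *Oper. Res. Lett.* 32 (2004), 299–301.
14. D. Tsur. A smaller kernel for Ptolemaic Vertex Deletion. arXiv:2611.01062.
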